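\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Od}{\Omega^{\rm d}}
\newcommand{\Cd}{C^{\rm d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{The List-Decoding Capacity Region of an Arbitrarily Varying Multiple-Access Channel with an Eavesdropping Jammer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an arbitrarily varying multiple-access channel (AVMAC) with $k$ users. Before choosing each state, the jammer has observed the earlier symbols of every user through a given memoryless channel. No randomness is shared with the receiver, which outputs a list of $L$ message tuples. Whatever the quality of the jammer's observations, we give the deterministic code capacity region in single-letter form, provided that $L$ reaches a threshold determined by the AVMAC alone. This region can have a nonempty interior and yet be smaller than the random code region. For the jammer who knows all earlier inputs and outputs, and for encoders with private randomness of vanishing rate, we determine the whole capacity region for every $k$ and every $L$. The effect of the list size is captured exactly by a symmetrizability defined through couplings on hypergraphs. Against that jammer, deterministic codes with unique decoding give all users positive rates if and only if the users can be suitably ordered.
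\end{abstract}

\section{Introduction}

This paper concerns the capacity region of an AVMAC whose jammer eavesdrops on the users and whose receiver may output a list of a fixed size $L$. The alphabets are finite, there are no cost constraints, and the probability of error is averaged over the messages.

Most of the theory treats an \emph{oblivious} jammer, who knows the code but sees nothing of the transmission. For a point-to-point channel, the deterministic code capacity is then either zero or the random code capacity \cite{Ahl}, and it is zero exactly when the channel is symmetrizable \cite{CN}. The corresponding threshold on the list size was found in \cite{BNP,Hughes}.

For the two-user AVMAC, Jahn \cite{Jahn} found the random code region $C^R$ and showed that the deterministic code region either equals $C^R$ or has an empty interior. Gubner \cite{Gubner} and Ahlswede and Cai \cite{AC} decided which alternative holds. Nitinawarat \cite{Nit} extended the dichotomy to lists and bounded the least useful list size from both sides. Cai \cite{Cai} closed the gap between these bounds by describing lists as bipartite graphs. Cost constraints are treated in \cite{PS,Zhang}.

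The jammer in the paper that founded the subject was stronger. Blackwell, Breiman and Thomasian \cite{BBT} let each state depend on the earlier inputs and outputs, and found the capacity with unlimited shared randomness. Without shared randomness there is a new difficulty: a code is redundant, so a jammer who listens long enough can predict the rest of the codeword. Point-to-point results cover long delays \cite{DJLS10}, binary erasures with a delay of one symbol \cite{DJLS16}, jammers who see the current input \cite{ZJLS}, and binary channels with causal noisy observations \cite{DJLSW}. For noisy observations of the whole codeword, the random code capacity is known \cite{Sar}, and shared randomness can be dispensed with when the observations are poor enough \cite{DJL}. Authentication against a jammer who sees earlier outputs is studied in \cite{BPDK}. We know of no published capacity region for an AVMAC whose jammer learns during the transmission.

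We determine such a region for any number of users and for observations of any quality (Theorem 1). Each user concedes to the jammer a part of its signal that depends on its earlier data, and hides the remainder with fresh data. The region therefore involves lower bounds on the rates as well as upper bounds. For the jammer of \cite{BBT}, we then solve the analogue of the problem posed in \cite{Nit}: we find the capacity region for every list size, including its lower-dimensional faces (Theorem 2). Here, as in \cite{PS}, the encoders may use private randomness of vanishing rate. For strictly deterministic codes and unique decoding, we find the exact condition for a nonempty interior (Theorem 3). An example in closed form shows that Jahn's dichotomy fails (Theorem 4).

Several tools are borrowed. Configurations of lists come from \cite{Cai}. We use block Markov coding with backward decoding \cite{CEG,WvdM}, soft covering \cite{Wyner,Cuff}, and hashing to shorten a list \cite{Lan}. Tests on the positions where candidate messages use different input distributions appear in \cite{DJLS16,BPDK}, and \cite{BPDK} also uses an attack that waits and then guesses the message.

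\section{Preliminaries}

Let $[M]=\{1,\dots,M\}$. For $A\subseteq[k]$ we write $X_A=(X_i)_{i\in A}$ and $R(A)=\sum_{i\in A}R_i$. A symbol without a user index refers to all users, and a superscript $t$ denotes the first $t$ letters of a sequence. Logarithms are binary, and distances between pmfs are $\ell_1$ distances. For $R\in\mathbb{R}_+^k$ let $\supp R=\{i:R_i>0\}$. For $\mathcal{A}\subseteq\mathbb{R}_+^k$ let
\[
\mathcal{A}^{\downarrow}=\{R\ge 0: R\le R'\text{ for some }R'\in\mathcal{A}\}.
\]

The AVMAC is a memoryless channel $W(z|x,s)$ with input $x\in\cX=\cX_1\times\dots\times\cX_k$, state $s\in\mathcal{S}$ and output $z\in\cZ$. For a pmf $q$ on $\mathcal{S}$, put $W_q(z|x)=\sum_s q(s)W(z|x,s)$. The jammer knows the code but not the messages, and may randomize. We consider two kinds of jammer.
\begin{itemize}
\item A \emph{myopic} jammer is specified by memoryless channels $E_i(o_i|x_i)$, $i\in[k]$, whose noises are independent of one another and of the noise of $W$. It chooses $S_t$ knowing the outputs $O_1^{t-1},\dots,O_k^{t-1}$ of these channels.
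\item The \emph{fully informed} jammer chooses $S_t$ knowing $X^{t-1}$ and $Z^{t-1}$. For this jammer we put $O_i=X_i$.
\end{itemize}
The fully informed jammer can simulate any myopic one.

In a code of length $n$, user $i$ has a message $\mathsf{M}_i$, uniform on $[M_i]$, and a finite-valued private random variable $K_i$. These $2k$ variables are independent, and $X_i^n$ is a function of $(\mathsf{M}_i,K_i)$. The decoder maps $Z^n$ to a list of at most $L$ message tuples. Let $\bar e_L$ be the supremum, over the jammer's strategies, of the probability that the list misses the transmitted tuple.

The region $C_L$ consists of all $R\ge0$ such that, for every $\epsilon>0$ and all large $n$, some code satisfies
\begin{equation}\label{eq:def}
\log M_i\ge n(R_i-\epsilon),\quad H(K_i)\le\epsilon n\quad(i\in[k]),\qquad \bar e_L\le\epsilon .
\end{equation}
The \emph{deterministic code} region $\Cd_L$ is defined in the same way with constant $K_i$. As in \cite{Nit}, a code may exceed the required rates.

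Let $\cP$ be the class of pmfs $P=P_T\prod_{i}P_{V_iX_i|T}$, where $T,V_1,\dots,V_k$ have arbitrary finite alphabets. A conditional pmf $q(s|\tau,v)$, with $v=(v_1,\dots,v_k)$, extends $P$ to
\[
P(\tau,v,x)\,\prod_i E_i(o_i|x_i)\;q(s|\tau,v)\,W(z|x,s).
\]
For $i\in[k]$ and nonempty $A\subseteq[k]$ define
\begin{align*}
J_i(P)&=I(X_i\wedge O_i\,|\,V_i,T),\\
I_A(P)&=\min_q I(V_A,X_A\wedge Z\,|\,V_{A^c},X_{A^c},T).
\end{align*}
Both are averages over $\tau$ of their values given $T=\tau$, and $I_A$ is nondecreasing in $A$. Let $\cR(\delta)$ be the set of $R\ge0$ for which some $P\in\cP$ satisfies
\begin{equation}\label{eq:region}
J_i(P)\le R_i+\delta\ \ \text{for all }i,\qquad R(A)\le I_A(P)+\delta\ \ \text{for all }A\ne\emptyset .
\end{equation}
Our single-letter region is the closed set
\[
\cR=\bigcap_{\delta>0}\cR(\delta).
\]
One should think of $V_i$ as what the jammer can predict about $X_i$. The first condition in (\ref{eq:region}) says that user $i$ sends new data at least as fast as the jammer learns.

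Appendix B bounds the auxiliary alphabets in terms of $\delta$. It also shows that $\cR$ is the closure of $\cR(0)$, and can be approximated to any accuracy, whenever the number $\Od$ defined below is finite. For an oblivious jammer, $J_i=0$ and constant $V_i$ are optimal, so $\cR$ is the time-sharing form of $C^R$ \cite{Jahn,PS}.

\section{Main Results}

\textbf{Definition 1:} A \emph{configuration} $G$ is a finite set of $k$-tuples $e=(u_1,\dots,u_k)$, called edges. The entries that occur in position $i$ are the vertices of user $i$. Vertices of different users are regarded as distinct.

An \emph{assignment} gives each vertex $u$ of user $i$ a pmf $P_u$ on $\cX_i$. A \emph{coupling} of the assignment is a joint pmf of an output $Z$ and of one input $X_u$ for each vertex $u$, such that every edge $e=(u_1,\dots,u_k)$ satisfies
\begin{equation}\label{eq:coupling}
\Pr\{X_{u_1}=x_1,\dots,X_{u_k}=x_k,\,Z=z\}=\prod_i P_{u_i}(x_i)\;W_{q_e}(z|x)
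\end{equation}
for some pmf $q_e$ on $\mathcal{S}$. We call $G$ \emph{symmetrizable} if every assignment has a coupling. An assignment without a coupling is a \emph{witness}.

For $A\subseteq[k]$, call $G$ \emph{$A$-distinct} if its edges have distinct projections on the positions in $A$. The \emph{symmetrizability} $\Omega(A)\in\{0,1,\dots,\infty\}$ is the supremum of $|G|-1$ over all symmetrizable $A$-distinct $G$.

\smallskip
Deleting an edge preserves symmetrizability. Hence $L\le\Omega(A)$ if and only if some $A$-distinct configuration with exactly $L+1$ edges is symmetrizable. Up to isomorphism there are finitely many configurations of that size, so this is a single-letter condition.

\smallskip
\textbf{Definition 2:} Fix an ordering of the users, written as $1,\dots,k$. Let $\omega_j\in\{0,1,\dots,\infty\}$ be the supremum of the integers $u\ge0$ with the following property. For all $a\in\prod_{i<j}\cX_i$ and all $x^{(0)},\dots,x^{(u)}\in\cX_j$, there are pmfs $q_0,\dots,q_u$ on $\mathcal{S}$ such that
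\begin{equation}\label{eq:order}
W_{q_0}(\cdot\,|a,x^{(0)},y)=\dots=W_{q_u}(\cdot\,|a,x^{(u)},y)\quad\text{for every }y\in\prod_{i>j}\cX_i .
\end{equation}
The \emph{ordered symmetrizability} $\Od$ is the minimum of $\max_j\omega_j$ over the $k!$ orderings.

\smallskip
In (\ref{eq:order}), the $q_l$ may depend on the inputs of the earlier users but not on those of the later users. The number $\Od$ can be found by linear programming, and it is either infinite or at most $\max_j|\cX_j|-2$. Neither $\Omega(A)$ nor $\Od$ depends on the channels $E_i$.

\begin{theorem}
For every myopic jammer and for the fully informed jammer, $\Cd_L\subseteq C_L\subseteq\cR^{\downarrow}$ for all $L$. Moreover:

a) If $L>\Omega([k])$, then $C_L=\cR^{\downarrow}$.

b) If $L\ge(\Od+1)^k$, then $\Cd_L=\cR^{\downarrow}$, and this region has a nonempty interior.
\end{theorem}

\smallskip
In particular, when $\Od=0$, the deterministic code capacity region under unique decoding is $\cR^{\downarrow}$ for observations of every quality. For the fully informed jammer, the next theorem leaves no case open.

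\begin{theorem}
For the fully informed jammer, and for every $k$ and $L$,
\[
C_L=\{R\in\cR:\ \Omega(\supp R)<L\}^{\downarrow}.
\]
If the bound on $H(K_i)$ in (\ref{eq:def}) is dropped, the users in $A$ can simultaneously have positive rates if and only if $L>\Omega(A)$.
\end{theorem}

\begin{theorem}
For the fully informed jammer, $int(\Cd_L)=\emptyset$ whenever $L\le\Od$. Consequently, $\Cd_1$ has a nonempty interior if and only if $\Od=0$, and in that case $\Cd_1=\cR^{\downarrow}$.
\end{theorem}

\smallskip
For two users, $\Od=0$ means that, after possibly exchanging the users, both of the following hold:
\begin{itemize}
\item There are $x_1,x_1'$ such that no pair $q,q'$ satisfies $W_q(\cdot|x_1,x_2)=W_{q'}(\cdot|x_1',x_2)$ for all $x_2$ at once.
\item There are $x_1,x_2,x_2'$ such that no pair $q,q'$ satisfies $W_q(\cdot|x_1,x_2)=W_{q'}(\cdot|x_1,x_2')$.
\end{itemize}
The second is the condition of Kiefer and Wolfowitz \cite{KW} for user 2. Unlike the criterion of \cite{Gubner,AC}, this one has no condition on confusing both users simultaneously.

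Our last result evaluates the region in an example. Let $\cX_1=\cX_2=\mathcal{S}=\{0,1\}$ and $\alpha,\beta\in(0,1]$. With probability $1-\alpha$ the output is an erasure. Otherwise it is $(Y,x_2)$, where $Y=x_1$ if $s\ne x_2$ and $Y=*$ if $s=x_2$. Thus the jammer silences user 1 by guessing the symbol of user 2. The channel $E_2$ reveals its input with probability $\beta$ and erases it otherwise, and $E_1$ is arbitrary.

\begin{theorem}
For this AVMAC, $\Od=0$ and
\[
\cR=\Big\{R\ge0:\ R_2\le\alpha,\ \ R_1\le\frac{\alpha}{2}\min\Big(1,\frac{R_2}{\beta}\Big)\Big\}.
\]
Hence, for every $L$, $\Cd_L=C_L=\big[0,\frac{\alpha}{2}\min(1,\frac{\alpha}{\beta})\big]\times[0,\alpha]$.
\end{theorem}

\smallskip
Here $C^R=[0,\alpha/2]\times[0,\alpha]$. Eavesdropping therefore costs nothing if $\beta\le\alpha$. If $\beta>\alpha$, the region is strictly smaller than $C^R$ but keeps a nonempty interior. Also, user 1 has a positive rate only if user 2 actually transmits at a positive rate.

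\section{Proofs}

\textbf{Proof of Theorem 1:} We begin with the converse. Take a code with $\bar e_L\le\epsilon$ and $H(K_i)\le\epsilon n$. Put
\[
r_i=\tfrac1n\log M_i,\qquad \Theta_i=(\mathsf{M}_i,K_i),\qquad V_{it}=O_i^{t-1}.
\]
Let $T$ be uniform on $[n]$ and independent of everything else, and let $V_i=V_{iT}$ and $X_i=X_{iT}$. The resulting pmf $P$ belongs to $\cP$ and does not depend on the jammer's strategy. Since $E_i$ is memoryless,
\begin{equation}\label{eq:conv1}
nJ_i(P)=\sum_t I(X_{it}\wedge O_{it}|O_i^{t-1})=I(X_i^n\wedge O_i^n)\le n(r_i+\epsilon).
\end{equation}

Fix $A$ and $q$, and let the jammer draw $S_t$ from $q(\cdot|t,O^{t-1})$. Put $U=(\Theta_{A^c},O^n_{A^c})$, which is independent of $\Theta_A$. Fano's inequality for lists gives
\begin{align*}
(1-\epsilon)\,n\,r(A)-1-\log L&\le I(\Theta_A\wedge Z^n|U)\\
&=\sum_t\big[H(Z_t|U,Z^{t-1})-H(Z_t|\Theta_A,U,Z^{t-1})\big]\\
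&\le\sum_t\big[H(Z_t|V_{A^c,t},X_{A^c,t})-H(Z_t|V_t,X_t)\big].
\end{align*}
The last step uses two facts. The pair $(V_{A^c,t},X_{A^c,t})$ is a function of $U$. Also, given $(V_t,X_t)$, the output $Z_t$ is independent of $(\Theta,O^n,Z^{t-1})$. Minimizing over $q$, we obtain
\begin{equation}\label{eq:conv2}
(1-\epsilon)\,r(A)\le I_A(P)+\frac{1+\log L}{n}.
\end{equation}

If $R\in C_L$, take codes satisfying (\ref{eq:def}) with $\epsilon\to0$ and $n\to\infty$. Their rates are bounded, because $I_A\le\log|\cZ|$. Along a subsequence they converge to some $R'\ge R$, and $R'\in\cR$ by (\ref{eq:conv1}) and (\ref{eq:conv2}). This proves the converse.

\smallskip
The code for the direct part has two phases. A long phase leaves the receiver with a list of small exponential size. A short closing phase reduces that list to size $L$. By then the jammer may know the messages, so the closing code must work even if the jammer is told what it carries. We construct closing codes first.

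\begin{lemma}
Let $A\ne\emptyset$ and $L>\Omega(A)$. There is a constant $c$ such that, for every $N$, some code of length at most $cN$ with $H(K_i)\le cN$ has the following properties. It carries an $N$-bit \emph{payload} for each user in $A$, and its decoder lists at most $L$ payload tuples. Its error probability tends to $0$ as $N\to\infty$, uniformly over the payloads and over all fully informed jammers who are told the payloads.

If every $A$-distinct configuration with $L+1$ edges has a witness made of point masses, the encoders can be taken to be deterministic.
\end{lemma}

\textbf{Proof of Lemma 1:} In this proof, configurations are $A$-distinct and have $L+1$ edges. Fix a witness for each isomorphism type. This gives a witness for each configuration, once an isomorphism is chosen. Let $\mathcal{Q}_i$ be the finite set of pmfs that these witnesses assign to vertices of user $i$. By compactness, there is $\eta>0$ such that, for each of these witnesses, no joint pmf of $((X_u)_u,Z)$ has all its edge marginals within $\eta$ of the form (\ref{eq:coupling}).

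\emph{Encoding.} The code has $kL$ rounds. Round $\rho$ has length
\[
n_\rho=c_1\Big(N+\sum_{\rho'<\rho}n_{\rho'}\Big),
\]
where $c_1$ is a large integer. The \emph{history} of a user before round $\rho$ consists of its payload, which is constant for users outside $A$, and all the symbols it sent in earlier rounds. To each possible history $h$ of user $i$ we attach a \emph{pattern} in $\mathcal{Q}_i^{n_\rho}$. A user with history $h$ sends independent symbols drawn from the successive pmfs of this pattern. The total length and the private randomness are $O(N)$. No randomness is needed if the $\mathcal{Q}_i$ consist of point masses.

Let $G$ be a configuration whose vertices are histories before round $\rho$. Let $D_G$ be the set of times in that round at which the pattern of every vertex $u$ equals the pmf $P_u$ given to $u$ by the witness of $G$. We need
\begin{equation}\label{eq:DG}
|D_G|\ge\gamma n_\rho\quad\text{for all }G,\qquad\text{where }\gamma=\tfrac12\prod_i|\mathcal{Q}_i|^{-(L+1)}.
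\end{equation}
If the patterns are chosen independently and uniformly, the times belong to $D_G$ independently, each with probability at least $2\gamma$. The number of configurations $G$ is at most $2^{c_2n_\rho/c_1}$, where $c_2$ does not depend on $c_1$ or $N$. For large $c_1$, the Chernoff and union bounds show that patterns satisfying (\ref{eq:DG}) exist.

\emph{Decoding.} A \emph{candidate} specifies, for every user, a payload and an input sequence for all the rounds. Let $e$ be its tuple of histories before round $\rho$. The candidate \emph{passes} round $\rho$ if the following holds for every $G$ containing $e$: the joint type of its inputs and the received output, restricted to $D_G$, is within $\eta$ of $\prod_{u\in e}P_u\cdot W_q$ for some $q$. The decoder lists the payload tuples of the candidates that pass every round.

\emph{The true candidate passes.} Condition on everything before round $\rho$, and fix $G$ containing the true $e$. At a time $t\in D_G$, given the past and $S_t$, the inputs are independent with pmfs $P_u$, $u\in e$. For each $(x,z)$, the variables
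\[
1\{X_t=x,Z_t=z\}-\prod_iP_{u_i}(x_i)\,W(z|x,S_t),\qquad t\in D_G,
\]
are therefore bounded martingale differences. Take $q$ to be the type of the states on $D_G$. By (\ref{eq:DG}) and the Azuma--Hoeffding inequality, the test for $G$ fails with probability at most $2|\cX||\cZ|2^{-c_3n_\rho}$, where $c_3>0$ does not depend on $c_1$. For large $c_1$, the union bound over $G$ and $\rho$ tends to zero.

\emph{The list has size at most $L$.} Suppose that $L+1$ candidates with distinct payload tuples pass every round. For $\rho=1,\dots,kL+1$, let $G_\rho$ be the configuration formed by their histories before round $\rho$; here $G_{kL+1}$ uses the final histories. The number of vertices of $G_\rho$ is nondecreasing in $\rho$, and it lies between $k+1$ and $k(L+1)$. It is thus the same for $G_\rho$ and $G_{\rho+1}$ for some $\rho\le kL$.

In that round, candidates that share a vertex $u$ of $G_\rho$ specify the same input word ${\bf x}_u$. Consider the joint type of all the words ${\bf x}_u$ and the output on $D_{G_\rho}$. Since all the candidates pass, each edge marginal of this type is within $\eta$ of the form (\ref{eq:coupling}). This contradicts the choice of $\eta$. \done

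\smallskip
The next closing code lets the receiver recover the private randomness as well.

\begin{lemma}
Let $L\ge(\Od+1)^k$. Then the first assertion of Lemma 1 holds for $A=[k]$ with two additions. Each $K_i$ is uniform on a finite set. The decoder lists at most $L$ values of the tuple of all payloads and all $K_i$, and it is in error if this tuple is missed.
\end{lemma}

\textbf{Proof of Lemma 2:} Order the users so that $\omega_j\le\Od$ for all $j$. There are $k$ stages. For stage $j$, choose $a$ and $\Od+2$ inputs of user $j$ for which (\ref{eq:order}) has no solution. In this stage, the users before $j$ repeat $a$, and the users after $j$ send fresh independent uniform symbols $y$. The variable $K_i$ consists of the uniform symbols sent by user $i$ in stages $1,\dots,i-1$.

A receiver who knows the $y$'s faces the single-user channel
\[
W'(y,z|x,s)=W(z|a,x,y,s)\prod_{i>j}|\cX_i|^{-1}.
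\]
For $W'$, the chosen inputs form a point-mass witness for the only configuration with $\Od+2$ edges. Lemma 1 thus gives a deterministic code for $W'$ with list size $\Od+1$. User $j$ sends its payload and $K_j$ with this code. By induction on $j$, every stage has length $O(N)$.

The receiver decodes the stages in the order $k,k-1,\dots,1$. Each hypothesis about stages $j+1,\dots,k$ specifies the $y$'s of stage $j$, and so has at most $\Od+1$ continuations. The final list has at most $(\Od+1)^k$ entries. It contains the true entry unless one of the $k$ decoders fails when given the true $y$'s. \done

\smallskip
We turn to the long phase.

\begin{lemma}
Let $R\in\cR$ and $\epsilon>0$. For all large $n$, there is a deterministic code with list size at most $2^{\epsilon n}$ and error probability at most $\epsilon$, for which $\log M_i$ is an integer in $[nR_i,\,n(R_i+\epsilon)]$ for every $i$.
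\end{lemma}

\textbf{Proof of Lemma 3:} Fix a small $\delta>0$, a pmf $P$ satisfying (\ref{eq:region}), and a large integer $B$. We use $B$ blocks of length $\nu=\lfloor n/B\rfloor$ and ignore any remaining symbols. Let $F_i=2^{\lceil\nu(R_i+2\delta)\rceil}$.

Draw a sequence $\boldsymbol\tau$ of length $\nu$ i.i.d.\ from $P_T$. For each $i$ and each $a\in[F_i]$, draw ${\bf v}_i(a)$ memorylessly from $P_{V_i|T}$ given $\boldsymbol\tau$. For each $c\in[F_i]$, draw ${\bf x}_i(a,c)$ memorylessly from $P_{X_i|V_iT}$ given $({\bf v}_i(a),\boldsymbol\tau)$. All draws are conditionally independent.

The message of user $i$ is $(m_{i0},\dots,m_{iB})\in[F_i]^{B+1}$. In block $b\in[B]$, the user sends ${\bf x}_i(m_{i,b-1},m_{ib})$.

For $k$-tuples $a,c$ of indices, we say that ${\bf z}\in\cZ^\nu$ \emph{accepts} $(a,c)$ if the joint type of $(\boldsymbol\tau,{\bf v}(a),{\bf x}(a,c),{\bf z})$ is within $\eta$ of
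\begin{equation}\label{eq:typ}
P(\tau,v,x)\sum_s q(s|\tau,v)W(z|x,s)
\end{equation}
for some $q$. By uniform continuity, we can choose $\eta>0$ so small that every such type satisfies
\begin{equation}\label{eq:cont}
I(V_A,X_A\wedge Z|V_{A^c},X_{A^c},T)\ge I_A(P)-\delta/2\quad\text{for all }A\neq\emptyset .
\end{equation}
The decoder lists all message tuples for which the output of each block $b$ accepts $(m_{b-1},m_b)$.

\smallskip
\emph{Claim 1: With probability tending to $1$, the codebook is such that, for every ${\bf z}$ and $c$, there are at most $2^{5k\delta\nu}$ tuples $a$ for which ${\bf z}$ accepts $(a,c)$.}

To prove this, split $[F_i]$ into groups of size $2^{\lfloor\nu\max(R_i-2\delta,0)\rfloor}$. There are at most $2^{4\delta\nu+2}$ groups. Call user $i$ \emph{active} if $R_i>2\delta$; the groups of the other users are singletons. Fix ${\bf z}$, $c$ and one group for each user. Condition on $\boldsymbol\tau$ and on the words of the inactive users.

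Suppose that more than $\ell^k$ tuples $a$ in the product of the groups are accepted. Then we can select $\ell$ accepted tuples in succession, so that each has a nonempty set $A$ of active users whose indices did not occur in the earlier tuples. Indeed, after $j<\ell$ selections, at most $j^k$ tuples have no new index.

We bound the expected number of such sequences one step at a time. There are at most $2^k\ell^k$ choices for $A$ and the old indices. By (\ref{eq:region}), the number of choices for the new indices is at most
\[
2^{\nu(R(A)-2\delta)}\le2^{\nu(I_A(P)-\delta)}.
\]
Given $\boldsymbol\tau$, the pairs $({\bf v}_i(a_i),{\bf x}_i(a_i,c_i))$ with new indices are independent of all words exposed so far. By the method of types \cite{CK} and (\ref{eq:cont}), the new tuple is accepted with conditional probability at most $(\nu+1)^{O(1)}2^{-\nu(I_A(P)-\delta/2)}$.

For large $\nu$, each step thus contributes a factor of at most $2^{-\nu\delta/3}$, and the expected number of sequences is at most $2^{-\ell\nu\delta/3}$. There are only $2^{O(\nu)}$ choices of ${\bf z}$, $c$ and the groups. For a large constant $\ell$, with probability tending to $1$, every product of groups therefore contains at most $\ell^k$ accepted tuples. Claim 1 follows, since $\ell^k2^{k(4\delta\nu+2)}\le2^{5k\delta\nu}$ for large $\nu$.

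\smallskip
Next fix $a$, and compare two experiments on one block. In the \emph{real} experiment, user $i$ sends ${\bf x}_i(a_i,c_i)$, where the $c_i$ are independent and uniform. In the \emph{ideal} experiment, it sends independent symbols drawn from $P_{X_i|V_iT}$ given $({\bf v}_i(a_i),\boldsymbol\tau)$. For $t<t'$, let $\Delta(a,t,t')$ be the distance between the two laws of $(O^\nu,X_t,X_{t'})$.

\smallskip
\emph{Claim 2: The expectation of $\Delta(a,t,t')$ over the codebook tends to $0$, uniformly in $a,t,t'$.}

\smallskip
This is a soft covering estimate, and it is proved in Appendix A. By the two claims, the law of large numbers and Markov's inequality, we can fix codebooks that satisfy Claim 1 and for which two averages tend to zero:
\begin{itemize}
\item the average of $\Delta(a,t,t')$ over $a$ and $t<t'$;
\item the average over $a$ of the distance between $P_{TV}$ and the type of $(\boldsymbol\tau,{\bf v}(a))$.
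\end{itemize}

We now show that the true pair is accepted in block $b$. Condition on everything that precedes the block, including $m_{b-1}=a$. The tuple $m_b$ is still uniform, so the block is the real experiment. For a fixed $(\tau,v,x,z)$, put
\[
\xi_t=1\{\tau_t=\tau,\ v_t(a)=v\}\,\big[1\{X_t=x,Z_t=z\}-P(x|v,\tau)W(z|x,S_t)\big].
\]
In the ideal experiment, the $\xi_t$ are martingale differences whatever the jammer does. There, $E\xi_t\xi_{t'}=0$ for $t<t'$.

The law of $(\xi_t,\xi_{t'})$ is obtained from that of $(O^\nu,X_t,X_{t'})$ by the same kernel in both experiments. For a myopic jammer, this holds because the states are generated from $O^\nu$. For the fully informed jammer, it holds because $O^\nu=X^\nu$. As $|\xi_t|\le1$, the real experiment satisfies
\begin{equation}\label{eq:second}
E\Big(\frac1\nu\sum_t\xi_t\Big)^2\le\frac1\nu+\frac2{\nu^2}\sum_{t<t'}\Delta(a,t,t').
\end{equation}
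The right side does not depend on the strategy, and its average over $a$ tends to zero. Let $q$ be the conditional type of the states given $(\boldsymbol\tau,{\bf v}(a))$. By Chebyshev's inequality and the second average above, the joint type is within $\eta$ of (\ref{eq:typ}), with probability tending to $1$ uniformly over strategies. A union bound over the $B$ blocks shows that the error probability tends to zero.

Finally, we count the listed tuples by choosing $m_B$ freely and then $m_{B-1},\dots,m_0$ in turn. By Claim 1, there are at most $2^{5k\delta\nu B}\prod_iF_i$ of them. For small $\delta$ and large $B$, this is at most $2^{\epsilon n}$, and $\log M_i=(B+1)\log F_i$ lies in the stated range. \done

\smallskip
We now join the two phases. We shall prove that
\begin{equation}\label{eq:direct}
R\in\cR,\quad \supp R\subseteq A,\quad L>\Omega(A)\qquad\Longrightarrow\qquad R\in C_L .
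\end{equation}
The case $A=\emptyset$ is trivial. Otherwise, start with the code of Lemma 3, of length $n_1$. A user outside $A$ has a single message, and draws its index for this code privately. This takes at most $\epsilon n_1$ random bits.

Let $N=\lceil2\epsilon n_1\rceil$. For $i\in A$, read the message $m_i$ as the coefficient vector of a polynomial $f_{m_i}$ over the field with $2^N$ elements. Its degree is at most a constant $D$ that does not depend on $n_1$. After the long phase, user $i\in A$ draws a uniform field element $\kappa_i$. It sends the payload $(\kappa_i,f_{m_i}(\kappa_i))$ with the code of Lemma 1.

For each of the at most $L$ listed payload tuples, the receiver finds the first member of the long list that is consistent with that tuple, if there is one. It outputs the projection of this member on $A$.

The $\kappa_i$ are independent of the messages and of the long list. Hence the probability that some member with a wrong projection is consistent with the true payloads is at most $2^{\epsilon n_1}D\,2^{-N}$, which tends to zero. The total error probability is at most $\epsilon+o(1)$. The total length is $(1+O(\epsilon))n_1$ and the private randomness is $O(\epsilon)n_1$, with constants that do not depend on $\epsilon$. Padding gives codes of every large length. This proves (\ref{eq:direct}), and part a) is the case $A=[k]$.

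For part b), take $A=[k]$ and close with the code of Lemma 2. Declare the message of user $i$ to be the triple $(m_i,\kappa_i,K_i)$, which is uniform on a product set. The encoders are now deterministic, and the joint law of the transmission is unchanged. Each entry in the list of Lemma 2 yields at most one tuple of such triples, so the same error bound applies. Thus $\cR^{\downarrow}\subseteq\Cd_L$. The same device, applied to the code of Lemma 2 alone, gives every user a positive rate. The interior is therefore nonempty. \done

\bigskip
\textbf{Proof of Theorem 2:} The direct part of the first assertion is (\ref{eq:direct}), and that of the second is Lemma 1. For the converses, we show that if $L\le\Omega(A)$, then every code with $M_i\ge L+1$ for all $i\in A$ satisfies
\begin{equation}\label{eq:attack}
\bar e_L\ge\frac{1}{(L+1)(2L+2)^k},
\end{equation}
whatever private randomness it uses. This gives the second converse directly. For the first, take the limit $R'\in\cR$, $R'\ge R$, of the actual rates found in the converse of Theorem 1. Applying (\ref{eq:attack}) with $A=\supp R'$ shows that $\Omega(\supp R')<L$.

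Let $G$ be a symmetrizable $A$-distinct configuration with $L+1$ edges. For $i\in A$, split $[M_i]$ into $L+1$ classes of size at least $M_i/(2L+2)$, and give distinct classes to the vertices of user $i$. For $i\notin A$, give every vertex of user $i$ the whole set $[M_i]$ as its class. Let $\mu_u$ be the law of $X_i^n$ given that $\mathsf{M}_i$ lies in the class of $u$.

For an edge $e$, let $\mathcal{B}_e$ be the product of the classes of its vertices. These sets are disjoint because $G$ is $A$-distinct. Each has probability at least $(2L+2)^{-k}$.

Fix one coupling for each assignment. Define a process $((X_u^n)_u,Z^n)$ as follows. At time $t$, form the assignment
\[
P_u=\mu_u(X_t=\cdot\,|\,X_u^{t-1}),
\]
and draw $((X_{ut})_u,Z_t)$ from its coupling. Let $Q$ be the resulting law of $Z^n$.

For each edge $e$, the jammer has the following strategy. It treats the real inputs as the sequences of the vertices of $e$, and keeps simulated sequences for the other vertices. At time $t$ it forms the assignment above and draws $S_t$ from the pmf $q_e$ in (\ref{eq:coupling}). After seeing the real inputs and $Z_t$, it draws the symbols of the other vertices from their conditional law under the coupling. If a conditional law is undefined, it acts arbitrarily.

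Suppose that the message tuple lies in $\mathcal{B}_e$. The real input sequences are then independent with laws $\mu_u$, $u\in e$. Everything else that exists before time $t$ was generated from their first $t-1$ symbols and independent randomness. Given the whole past, the real inputs at time $t$ are therefore independent with pmfs $P_u$, $u\in e$, and they are independent of $S_t$. Together with $Z_t$ they have the law (\ref{eq:coupling}), and the simulation completes this to the coupling. By induction on $t$, the output has law $Q$, and this is true for every $e$.

A list of size $L$ meets at most $L$ of the $L+1$ sets $\mathcal{B}_e$. For some $e$, it therefore misses $\mathcal{B}_e$ with $Q$-probability at least $1/(L+1)$. The strategy for this $e$ gives (\ref{eq:attack}). \done

\bigskip
\textbf{Proof of Theorem 3:} The second assertion follows from the first and Theorem 1b). To prove the first, let $L\le\Od$ and consider a deterministic code with $M_i\ge2L$ for all $i$. We bound $\bar e_L$ below by a positive constant. We may assume that $|\cX_i|\ge2$ for all $i$, since otherwise $\bar e_L\ge1/2$. By appending symbols that the decoder ignores, we may also assume that the codewords of each user are distinct.

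\emph{Grouping the messages.} View the codewords of user $i$ as the leaves of their prefix tree. While more than $L$ leaves remain, repeat the following steps:
\begin{enumerate}
\item Mark a deepest node that has at least $L+1$ remaining leaves below it.
\item Form a \emph{group} from $L+1$ of these leaves.
\item Delete all the remaining leaves below the marked node.
\end{enumerate}
Each child of the marked node has at most $L$ remaining leaves, so one repetition deletes at most $L|\cX_i|$ leaves. Hence at least $(M_i-L)/|\cX_i|\ge M_i/(2|\cX_i|)$ messages are grouped.

The node of a group is the \emph{last} marked node on the path to each of its members. Indeed, a deeper node on that path cannot have been marked earlier, since the member would then have been deleted. Nor can it have been marked later, since no leaves remained below it.

For a tuple of grouped messages, let $d_i$ be the depth of the node of the group of user $i$. Sort the users by increasing $d_i$, breaking ties by a fixed rule. Some ordering occurs for at least a fraction $1/k!$ of these tuples. Write it as $1,\dots,k$. Since $L\le\Od$, we have $\omega_j\ge L$ for some $j$ in this ordering.

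\emph{The attack.} Whenever the observed prefix of a user $i\le j$ is a marked node, the jammer draws a new uniform guess from the group of that node. The guess replaces any earlier guess for that user. Until it has guesses for all the users $1,\dots,j$, the jammer uses a fixed state.

From then on, at time $t$, it proceeds as follows. Let $a$ consist of the $t$-th symbols of the guessed codewords of the users before $j$. Let $x^{(0)},\dots,x^{(L)}$ be the $t$-th symbols of the members of the current group of user $j$. The jammer takes a fixed solution $q_0,\dots,q_L$ of (\ref{eq:order}). It draws $S_t$ from $q_l$, where $l$ is its guess within that group.

\emph{Analysis.} Fix a group of user $j$ and grouped messages of the other users, such that the ordering is $1,\dots,k$. This gives $L+1$ message tuples, which produce the same inputs up to time $d_j$. Since $d_i\le d_j$ for $i\le j$, the guesses used after time $d_j$ are final. They are all correct with probability $(L+1)^{-j}$.

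Condition on this event. The law of the first $d_j$ outputs is the same for the $L+1$ tuples, because the final guess for user $j$ is drawn after time $d_j$. The later outputs are independent of these and of one another, and by (\ref{eq:order}) their laws are also the same for the $L+1$ tuples. The $L+1$ conditional error probabilities therefore sum to at least $1$. Averaging over all such sets of tuples gives
\[
\bar e_L\ge\frac{1}{k!\,(L+1)^{k+1}}\prod_i\frac1{2|\cX_i|}.
\]
So the users cannot all have positive rates. \done

\bigskip
\textbf{Proof of Theorem 4:} Take the ordering $(1,2)$. For every $q$, there is an $x_2$ for which $Y=x_1$ is received with positive probability. Hence $\omega_1=0$. An unerased output shows $x_2$, so $\omega_2=0$. Thus $\Od=0$.

Let $P\in\cP$. A constant state gives $I_{\{2\}}(P)\le\alpha$. Now let $S$ be a most likely value of $X_2$ given $(V_2,T)$. The binary entropy function satisfies $h(p)\ge2\min(p,1-p)$, and $J_2(P)=\beta H(X_2|V_2,T)$. Therefore
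\[
I_{\{1\}}(P)\le\alpha\Pr\{S\ne X_2\}\le\frac\alpha2H(X_2|V_2,T)\le\frac\alpha2\min\Big(1,\frac{J_2(P)}{\beta}\Big).
\]
With (\ref{eq:region}) and $\delta\to0$, this proves one inclusion.

Conversely, let $R$ lie in the stated set and put $\lambda=\min(1,R_2/\beta)$. Take $T$ constant, $X_1$ and $X_2$ uniform, and $V_1=X_1$. Let $V_2$ be $X_2$ erased with probability $\lambda$. Then $J_1=0$ and $J_2=\beta\lambda\le R_2$.

When $V_2$ is erased, $X_2$ is uniform and independent of $S$. So for every $q$, the receiver sees $X_1$ with probability at least $\alpha\lambda/2$, and it sees $X_2$ with probability $\alpha$. It follows that $I_{\{1\}}\ge\alpha\lambda/2$ and $I_{\{2\}}\ge\alpha$. By the chain rule, $I_{\{1,2\}}\ge\alpha+\alpha\lambda/2$. Thus $R\in\cR(0)$. The last assertion follows from Theorem 1. \done

\section{Discussion}

Theorem 2 is complete, but some neighboring questions are not settled here. For strictly deterministic codes against the fully informed jammer, we do not know the region when $\Od<L<(\Od+1)^k$. This range is empty if $k=1$, if $\Od=0$, or if $\Od=\infty$. Against a myopic jammer, the conditions on $L$ in Theorem 1 are sufficient but need not be necessary, since a jammer with poor observations may be unable to carry out our attacks.

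Private randomness of positive rate does not change the list size needed against the fully informed jammer, but we have not determined the rates that it permits. Our converse for the rates uses the fact that each input is determined by the message, up to $o(n)$ bits. It also uses the independence of the observations of different users, so it does not cover a jammer who hears only a joint function of the inputs. It does remain an outer bound for any stronger jammer, including one who sees $O^n$ in advance.

\section{Appendices}

\subsection{Proof of Claim 2}

The argument is the standard one for soft covering; see \cite{Cuff}. Both laws are products over the users, so it suffices to treat one user $i$. Condition on $(\boldsymbol\tau,{\bf v}_i(a_i))$. Let $\Gamma(y|{\bf x})$ be the kernel from an input word to $Y=(O_i^\nu,X_{it},X_{it'})$, and let ${\bf X}$ be a random codeword. The ideal and real laws of $Y$ are
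\[
Q(y)=E\,\Gamma(y|{\bf X}),\qquad \hat Q(y)=\frac1{F_i}\sum_c\Gamma(y|{\bf x}_i(a_i,c)).
\]
Write $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_1$ is the restriction of $\Gamma$ to the pairs satisfying $\Gamma(y|{\bf x})\le F_i2^{-\delta\nu/2}Q(y)$. The contribution of $\Gamma_1$ to $\hat Q(y)$ is an average of $F_i$ i.i.d.\ terms, and its variance is at most $2^{-\delta\nu/2}Q(y)^2$. The contribution of $\Gamma_2$ to the expected distance is at most twice its expected total mass. Hence
\[
E\sum_y|\hat Q(y)-Q(y)|\le2^{-\delta\nu/4}+2\Pr\Big\{\log\frac{\Gamma(Y|{\bf X})}{Q(Y)}>\log F_i-\frac{\delta\nu}2\Big\}.
\]
Now average over $(\boldsymbol\tau,{\bf v}_i(a_i))$. The logarithm is a sum of $\nu-2$ bounded i.i.d.\ terms of mean $J_i(P)\le R_i+\delta$, plus two bounded terms for the times $t$ and $t'$. The threshold is at least $\nu(R_i+3\delta/2)$. The probability therefore tends to zero, uniformly in $a,t,t'$. \done

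\subsection{Evaluation of $\cR$}

\emph{Alphabet sizes.} For each $\tau$ and $i$, merge some of the values of $V_i$, and call the result $\tilde V_i$. Suppose that $q$ depends only on $(\tau,\tilde v)$. Since the users are independent given $T$, the mutual information in the definition of $I_A$ is then the same for $V$ as for $\tilde V$. So merging only restricts the minimization, and it cannot decrease $I_A$.

The mutual information across $E_i$ is a uniformly continuous function of the input pmf. Partition the simplex on $\cX_i$ into finitely many convex cells, on each of which this function varies by at most $\delta$. Merge the values $v_i$ for which $P_{X_i|V_iT}(\cdot|v_i,\tau)$ lies in the same cell. This increases $J_i$ by at most $\delta$.

By Carath\'eodory's theorem, $2^k+k$ values of $T$ suffice to preserve all the $J_i$ and $I_A$. Thus every point of $\cR(\delta)$ satisfies (\ref{eq:region}) with slack $2\delta$, using alphabets whose sizes depend only on $\delta$, $k$ and the channels $E_i$.

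\emph{Removing the slack.} Suppose that $\Od<\infty$, and order the users so that every $\omega_j$ is finite. For each $j$, choose $a$ for which some instance of (\ref{eq:order}) has no solution. Define $P^{(j)}$ as follows:
\begin{itemize}
\item the users before $j$ send $a$;
\item $V_j=X_j$ is uniform;
\item the later users have uniform inputs and constant $V_i$.
\end{itemize}
Then $J_i(P^{(j)})=0$ for $i\le j$. Also $I_{\{j\}}(P^{(j)})>0$, because a $q$ attaining zero would solve (\ref{eq:order}) for all inputs of user $j$.

If $j$ is the last user in $A$, the difference $I_A-\sum_{i\in A}J_i$ is thus positive under $P^{(j)}$ and nonnegative under $P^{(j')}$ for $j'>j$. Time-share among the $P^{(j)}$, with weights that increase sufficiently fast in $j$. This gives a pmf $P^*$ and a $\gamma>0$ such that
\[
I_A(P^*)\ge\sum_{i\in A}J_i(P^*)+(k+1)\gamma\quad\text{for all }A\ne\emptyset .
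\]
The rates $R_i^*=J_i(P^*)+\gamma$ satisfy (\ref{eq:region}) with $\delta=-\gamma$.

Let $R\in\cR(\delta)$ and $\lambda=\delta/(\delta+\gamma)$. Time-sharing with $P^*$ shows that $(1-\lambda)R+\lambda R^*\in\cR(0)$. Every point of $\cR(\delta)$ is therefore within $O(\delta)$ of $\cR(0)$. Hence $\cR$ is the closure of $\cR(0)$, and the regions with bounded alphabets described above approximate it to within $O(\delta)$. \done

\end{document}
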